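\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{Periodic J\'onsson groups and J\'onsson semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\begin{abstract}
We prove an analogue of the Brauer--Fowler theorem for infinite cardinals. If an involution $i$ of a periodic group $G$ has a centralizer of cardinality at most $\mu$, then $[G,i]$ has index at most $\mu$ and is abelian modulo a normal subgroup of cardinality at most $\mu$. In particular, an involution in an infinite simple periodic group has a centralizer as large as the group. We deduce that a J\'onsson $p$-group of uncountable cardinality $\kappa$ exists exactly when $p$ is odd and $\kappa$ carries a J\'onsson algebra, and that no uncountable J\'onsson group is locally finite. We also consider McKenzie's theorem that, under GCH, J\'onsson semigroups are groups. We prove it in ZFC at $\aleph_\omega$, and we show that an uncountable counterexample would imply the existence of $0^{\#}$.
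\end{abstract}

\maketitle

\section{Introduction}

A group, a semigroup, or an algebra with countably many finitary operations is called \emph{J\'onsson} when none of its proper substructures has the same cardinality as the whole. The first uncountable J\'onsson group is due to Shelah \cite{Sh}. Using Obraztsov's embedding theorem \cite{Ob}, Corson \cite{Cor} showed that an uncountable cardinal carries a J\'onsson group as soon as it carries a J\'onsson algebra. This settles the possible cardinalities, and one is led to ask what these objects can look like.

Two classical results restrict their structure, and each has a set-theoretic hypothesis. By the work of Kegel and Wehrfritz, a J\'onsson group of uncountable \emph{regular} cardinality is not locally finite (\cite[Theorem 2.6]{KW}; see the end of the introduction of \cite{Cor}). By a theorem of McKenzie \cite{McK}, an infinite J\'onsson semigroup is a group, provided that the generalized continuum hypothesis (GCH) holds. In both cases the difficulty lies at singular cardinals, and Corson's theorem shows that J\'onsson groups can occur there.

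Our main result concerns centralizers of involutions. Brauer and Fowler \cite{BF} bounded the order of a finite simple group in terms of such a centralizer. Shunkov \cite{Shu} proved that a periodic group in which some involution has finite centralizer is locally finite and has a soluble subgroup of finite index. Belyaev \cite{Bel} gave another proof, assuming only that the involution generates a finite group with each of its conjugates. We prove the corresponding statement for every infinite cardinal. Write $x^g=g^{-1}xg$, and let $[G,i]$ be the subgroup generated by the elements $i^gi$ with $g\in G$.

\begin{theorem}\label{main}
Let $i$ be an involution in a group $G$ such that $i^gi$ has finite order for every $g\in G$. Let $\mu$ be an infinite cardinal with $|C_G(i)|\leq\mu$, and put $K=[G,i]$. Then $|G:K|\leq\mu$, and $G$ has a normal subgroup $N\leq K$ such that
\begin{enumerate}
\item $|N|\leq\mu$;
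\item $K/N$ is abelian, its elements have odd order, and $i$ inverts it.
\end{enumerate}
\end{theorem}

The proof is elementary and uses no cardinal arithmetic. In particular there is no loss from $\mu$ to $2^\mu$, as there would be if one sorted elements by their behaviour on $C_G(i)$. The hypothesis on orders cannot be dropped, as the free product of $\langle i\rangle$ with a large free group shows.

A question going back to \cite{KW} asks whether every element of an infinite simple locally finite group has a centralizer of the same cardinality as the group. Hartley and Kuzucuo\u{g}lu \cite{HKuz} proved, using the classification of finite simple groups, that these centralizers are infinite. For involutions we obtain a positive answer, even without local finiteness.

\begin{corollary}\label{simple}
If $i$ is an involution in an infinite simple periodic group $G$, then $|C_G(i)|=|G|$.
\end{corollary}

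\begin{corollary}\label{large}
Let $G$ be an uncountable periodic group which either contains an involution or is locally finite. Then $|C_G(x)|=|G|$ for some $x\neq1$.
\end{corollary}

For J\'onsson groups this has the following consequences.

\begin{corollary}\label{jonsson}
Let $\kappa$ be an uncountable cardinal and $\pi$ a nonempty set of primes.
\begin{enumerate}
\item In a periodic J\'onsson group of cardinality $\kappa$, every $2$-element is central.
\item A J\'onsson $\pi$-group of cardinality $\kappa$ exists if and only if $\pi\neq\{2\}$ and there is a J\'onsson algebra of cardinality $\kappa$.
\item A locally finite group is J\'onsson if and only if it is finite or quasicyclic.
\end{enumerate}
\end{corollary}

Thus every uncountable $2$-group has a proper subgroup of the same cardinality, and the analogous assertion is false for each odd prime. The existence half of (2) comes from \cite{Ob,Cor,CS} and is not new. Regarding (3), we recall that a nonexistence result for locally finite J\'onsson groups is attributed to Macintyre in \cite{Sh}. We know of no published proof in ZFC for singular cardinals, but we claim no priority for this one consequence.

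We turn to semigroups. For infinite cardinals $\theta<\nu$, let $s(\nu,\theta)$ be the least size of a family $\mathcal Y$ of proper subsets of $\nu$, each containing $0$, with the following property: for any $\theta$ functions from $\nu$ to $\nu$, some member of $\mathcal Y$ is closed under all of them.

\begin{theorem}\label{semigroup}
Suppose that a J\'onsson semigroup of uncountable cardinality $\kappa$ is not a group. Then $\kappa$ is singular, and $s(\nu,\cf\kappa)\geq\kappa$ for unboundedly many cardinals $\nu<\kappa$.
\end{theorem}

\begin{corollary}\label{cases}
A J\'onsson semigroup of uncountable cardinality $\kappa$ is a group in each of the following cases:
\begin{enumerate}
\item $\kappa$ is regular, or is not a limit of singular cardinals;
\item $\nu^{\cf\kappa}<\kappa$ for every $\nu<\kappa$;
\item $0^{\#}$ does not exist.
\end{enumerate}
\end{corollary}

Case (1) includes $\aleph_\omega$ and every $\aleph_{\alpha+\omega}$, however large the continuum may be. Cases (1) and (2) together recover McKenzie's theorem for uncountable cardinals. Case (3) shows that the consistency of an uncountable counterexample would require large cardinals.

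We fall short of complete answers in two places. The question on centralizers is answered here only for involutions. Also, we do not prove McKenzie's theorem outright in ZFC: cardinals satisfying the conclusion of Theorem \ref{semigroup} are not covered.

\section{The proofs}

We begin with Theorem \ref{main}. Let $G,i,\mu,K$ be as in its statement, and let $D$ be the conjugacy class of $i$. Any two elements of $D$ generate a finite group. The subgroup $K$ consists of the products of an even number of elements of $D$, so it is normal in $G$.

The dihedral calculations below are of the kind familiar from \cite{BF} and from the study of strongly embedded subgroups. The additional ingredient is condition (b) in the following L\"owenheim--Skolem argument.

\begin{lemma}\label{closure}
There is a subgroup $H\geq C_G(i)$ with $|H|\leq\mu$ such that
\begin{enumerate}[(a)]
\item every element of $D\cap H$ is conjugate to $i$ in $H$;
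\item every element of $H$ which is inverted by an element of $D$ is inverted by an element of $D\cap H$;
\item every element of $K\cap H$ is a product of an even number of elements of $D\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_0=C_G(i)$. Given $H_n$, adjoin the following elements for each $h\in H_n$: an element conjugating $i$ to $h$, if $h\in D$; an element of $D$ inverting $h$, if there is one; and the factors of an expression for $h$ as a product of an even number of elements of $D$, if $h\in K$. Let $H_{n+1}$ be the subgroup so generated. Each $H_n$ has cardinality at most $\mu$, and $H=\bigcup_{n<\omega}H_n$ is as required.
\end{proof}

Fix such an $H$. Let $G$ act on the right on the set $\Omega$ of right cosets of $H$, and write $o$ for the coset $H$. Suppose that $i$ fixes $Hg$. Then $gig^{-1}\in H$, so by (a) we have $gig^{-1}=i^h$ for some $h\in H$. Hence $hg\in C_G(i)\leq H$, and so $Hg=o$. It follows that each $d\in D$ fixes exactly one point of $\Omega$, which we call $\phi(d)$. By transitivity, the map $\phi:D\to\Omega$ is onto.

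\begin{lemma}\label{dihedral}
Let $d,e\in D$, put $\rho=de$, and let $O$ be the orbit of $\phi(d)$ under $\langle d,e\rangle$. Then $n=|O|$ is finite and odd, $\phi(e)\in O$, and $t\mapsto\phi(d)\rho^t$ is a bijection from $\mathbb Z/n\mathbb Z$ to $O$. In these coordinates each of the permutations $t\mapsto c-t$ is induced by an element of $D$.
\end{lemma}

\begin{proof}
The orbit is finite because $\langle d,e\rangle$ is finite. Its size is odd because the involution $d$ has exactly one fixed point in it. Hence $e$ also has a fixed point in $O$, and that point is $\phi(e)$.

Since $\langle d,e\rangle=\langle\rho\rangle\cup d\langle\rho\rangle$ and $d$ fixes $\phi(d)$, the cyclic group $\langle\rho\rangle$ is transitive on $O$. This gives the bijection. As $d$ inverts $\rho$, we have
\[
(\phi(d)\rho^t)\,d\rho^c=\phi(d)\rho^{c-t}.
\]
Finally, $d\rho^{2k}=d^{\rho^k}$ and $d\rho^{2k+1}=e^{\rho^k}$, so every $d\rho^c$ belongs to $D$.
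\end{proof}

\begin{lemma}\label{midpoint}
Let $p,q$ be distinct points of $\Omega$. Some element of $D$ interchanges $p$ and $q$, and all such elements have the same fixed point.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dihedral} to elements $d,e$ with $\phi(d)=p$ and $\phi(e)=q$. If $q$ has coordinate $c$, then $t\mapsto c-t$ interchanges $p$ and $q$.

Now suppose that $j,j'\in D$ both interchange $p$ and $q$. After conjugating we may assume that $p=o$. Then $h=jj'$ fixes $o$, so $h\in H$, and $h$ is inverted by $j$. By (b) it is also inverted by some $d\in D\cap H$, and $\phi(d)=o$.

The group $\langle d,j\rangle$ normalizes $\langle h\rangle$, so it preserves the set of fixed points of $h$. That set contains $o$. It therefore contains the whole $\langle d,j\rangle$-orbit of $o$, which contains $\phi(j)$ by Lemma \ref{dihedral}. Thus both $j$ and $h$ fix $\phi(j)$, and so does $j'=jh$.
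\end{proof}

\begin{lemma}\label{same}
If $d,d'\in D$ and $\phi(d)=\phi(d')$, then $d$ and $d'$ induce the same permutation of $\Omega$.
\end{lemma}

\begin{proof}
Fix $p\in\Omega$ and define $m:\Omega\to\Omega$ as follows. Put $m(p)=p$. For $q\neq p$, let $m(q)$ be the common fixed point of the elements of $D$ which interchange $p$ and $q$. This is well defined by Lemma \ref{midpoint}.

We claim that $m$ is injective. Given $q$, apply Lemma \ref{dihedral} to elements of $D$ fixing $p$ and $q$ respectively. We obtain a set $O=\mathbb Z/n\mathbb Z$, with $n$ odd, which contains $q$ and in which $p=0$. The permutation $t\mapsto c-t$ interchanges $0$ and $c$ and fixes $c/2$. Therefore $m(c)=c/2$ for all $c\in O$. So $m$ permutes the finite set $O$, and $q$ is a periodic point of $m$. If now $m(q)=m(q')$, choose a common period $k\geq1$ of $q$ and $q'$. Then $q=m^k(q)=m^k(q')=q'$, which proves the claim.

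For every $e\in D$ we have $m(pe)=\phi(e)$. This is the definition of $m$ when $pe\neq p$, and both sides equal $p$ when $pe=p$. Consequently $m(pd)=m(pd')$, and so $pd=pd'$. The point $p$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=K\cap H$, so that $|N|\leq\mu$. By Lemma \ref{same}, every element of $D\cap H$ acts on $\Omega$ exactly as $i$ does. By (c), it follows that $N$ acts trivially on $\Omega$. The kernel of the action lies in $H$, so $N$ is the intersection of this kernel with $K$. Hence $N$ is normal in $G$.

Let $g\in G$, choose $e\in D$ with $\phi(e)=og$, and put $\rho=ie\in K$. By Lemma \ref{dihedral} there are an integer $t$ and an odd integer $n$ such that
\[
og=o\rho^t\qquad\text{and}\qquad o\rho^n=o.
\]
The first equation gives $g\in HK$. Thus $G=HK$ and $|G:K|\leq\mu$.

If $g\in K$, the two equations give $g\rho^{-t}\in N$ and $\rho^n\in N$. So $gN=\rho^tN$ has odd order and is inverted by $i$. A group which is inverted by an automorphism is abelian, and the theorem follows.
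\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
By Shunkov's theorem quoted in the introduction, $\mu=|C_G(i)|$ is infinite. Suppose that $\mu<|G|$, and take $N$ and $K$ from Theorem \ref{main}. Then $N\neq G$ and $K\neq1$, so simplicity gives $N=1$ and $K=G$. But then $G$ is abelian, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Put $\kappa=|G|$, and suppose that every nontrivial element has a centralizer of cardinality less than $\kappa$. Then every nontrivial element has $\kappa$ conjugates. Hence every nontrivial normal subgroup has cardinality $\kappa$ and is nonabelian.

If $G$ contains an involution $i$, apply Theorem \ref{main} with $\mu=|C_G(i)|+\aleph_0<\kappa$. We find that $N=1$, so $K$ is a nontrivial abelian normal subgroup. This is a contradiction.

We may therefore assume that $G$ is locally finite without involutions. By the Feit--Thompson theorem \cite{FT}, its finite subgroups are soluble.

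Suppose first that $G$ contains a subgroup $V\cong(\mathbb Z/p\mathbb Z)^2$ for some prime $p$. As in Lemma \ref{closure}, there is a subgroup $H$ of cardinality less than $\kappa$ such that, for every $v\in V\setminus\{1\}$, we have $C_G(v)\leq H$ and every conjugate of $v$ lying in $H$ is conjugate to $v$ in $H$. As before, each such $v$ fixes only the point $o=H$ in the coset action.

Choose $g\notin H$ and put $E=\langle V,g\rangle$. Let $E_1$ be minimal among the subgroups of $E$ which properly contain $E\cap H$. Then $E_1$ is a finite soluble group acting primitively on the orbit $O$ of $o$, and $|O|>1$. So $O$ can be identified with a vector space over a prime field $\mathbb F_q$, with origin $o$, on which $V$ acts linearly. Each nontrivial element of $V$ fixes only the origin. Thus $|O|\equiv1\pmod p$ and $q\neq p$. But a noncyclic abelian $p$-group acting on a nonzero vector space of characteristic other than $p$ always has a nontrivial element fixing a nonzero vector. This is a contradiction.

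In the remaining case, every finite subgroup of $G$ has cyclic Sylow subgroups, since its order is odd. Such a finite group has cyclic derived subgroup \cite[10.1.10]{Rob}. So $G'$ is an abelian normal subgroup, which forces $G'=1$. Then $G$ itself is abelian, again a contradiction.
\end{proof}

For the existence statement in Corollary \ref{jonsson} we quote a special case of \cite[Theorem A]{Ob}. It is obtained from cyclic groups of order $m$ and the generating function of \cite{Cor}; the finite exponent version is set out in \cite[Section 2]{CS}.

\begin{proposition}\label{obraztsov}
Let $m$ be a sufficiently large odd integer, and let an algebra with countably many finitary operations be given on an infinite cardinal $\kappa$. There is a group of exponent $m$, generated by distinct elements $z_\alpha$ for $\alpha<\kappa$, in which every noncyclic subgroup is conjugate to $\langle z_\alpha:\alpha\in B\rangle$ for some subalgebra $B$.
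\end{proposition}

\begin{proof}[Proof of Corollary \ref{jonsson}]
We first recall some standard facts about a J\'onsson group $G$ of uncountable cardinality $\kappa$. It is not abelian, because an abelian group of cardinality $\kappa$ contains a direct sum of $\kappa$ nontrivial cyclic groups. If $x$ lies in a proper normal subgroup, then $x$ has fewer than $\kappa$ conjugates. Its centralizer then has cardinality $\kappa$, so $x$ is central. Hence $G/Z(G)$ is a nonabelian simple J\'onsson group of cardinality $\kappa$. In that quotient every nontrivial element has a centralizer of cardinality less than $\kappa$.

Suppose that $G$ is periodic. By Corollary \ref{large}, the group $G/Z(G)$ has no involutions and is not locally finite. This proves (1). It also shows that $G$ is neither a $2$-group nor locally finite.

The necessity of the conditions in (2) is now clear. Conversely, let $p\in\pi$ be odd. Apply Proposition \ref{obraztsov} to a J\'onsson algebra on $\kappa$, with $m$ a large power of $p$. A subgroup of cardinality $\kappa$ is conjugate to $\langle z_\alpha:\alpha\in B\rangle$ for a subalgebra $B$ of cardinality $\kappa$. Then $B=\kappa$, and the subgroup is the whole group.

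For (3), it remains to consider a countably infinite locally finite J\'onsson group. Every infinite locally finite group has an infinite abelian subgroup \cite{HK,Kar}, so the group is abelian. An infinite abelian group whose proper subgroups are finite is quasicyclic. The converse is clear.
\end{proof}

We now prove Theorem \ref{semigroup}. Let $S$ be a J\'onsson semigroup of uncountable cardinality $\kappa$ which is not a group. Call a set \emph{small} if it has cardinality less than $\kappa$. Thus a subset of $S$ which is closed under multiplication is either small or equal to $S$. Write $aS^1=\{a\}\cup aS$ and $S^1a=\{a\}\cup Sa$.

The next lemma and the regular case are routine, and we claim no novelty for them; compare \cite{McK}.

\begin{lemma}\label{ideals}
After replacing $S$ by its opposite semigroup if necessary, the following hold.
\begin{enumerate}[(i)]
\item The set $aS^1$ is small for every $a\in S$.
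\item For every $b\in S$, the sets
\[
E_b=\{y\in S:b\notin yS^1\}\qquad\text{and}\qquad F_b=\{y\in S:b\notin S^1y\}
\]
are small.
\item For every infinite $\lambda<\kappa$ there is $a\in S$ with $|aS^1|\geq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $aS$ is a subsemigroup, so it is small or equal to $S$. The sets $\{a:aS\text{ is small}\}$ and $\{a:aS=S\}$ partition $S$, and both are closed under multiplication. One of them has cardinality $\kappa$ and so equals $S$. The same alternative holds for the sets $Sa$. A semigroup with $aS=S=Sa$ for all $a$ is a group, so we may arrange (i).

We have $E_bS\subseteq E_b$ and $SF_b\subseteq F_b$, and neither $E_b$ nor $F_b$ contains $b$. This proves (ii).

For (iii) it suffices to find $B\subseteq S$ with $|B|\geq\lambda$ such that $\bigcup_{b\in B}E_b$ is small, since any $a$ outside this union satisfies $B\subseteq aS^1$. If $\kappa$ is regular, any $B$ of cardinality $\lambda$ will do. If $\kappa$ is singular, enlarge $\lambda$ to a regular cardinal with $\cf\kappa<\lambda<\kappa$. Among any $\lambda$ elements $b$ there are then $\lambda$ for which the cardinals $|E_b|$ have a common bound below $\kappa$. Let $B$ consist of these.
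\end{proof}

\begin{proof}[Proof of Theorem \ref{semigroup}]
Suppose that $\kappa$ is regular. Choose $a$ such that $R=aS^1$ is infinite. The union of the sets $F_r$ for $r\in R$ is small, so there is $b$ with $R\subseteq S^1b$. The map $R\to R$ given by $r\mapsto ry$ therefore depends only on $by$.

As $bS$ is small, there is a set $X$ of cardinality $\kappa$ all of whose elements induce the same map $f$ on $R$. The set $X$ generates $S$, so every element of $S$ acts on $R$ as a positive power of $f$. Moreover $S=SS$, since deleting an element outside $SS$ would leave a subsemigroup. Writing an element of $X$ as a product of two elements gives $f=f^n$ for some $n\geq2$. Then $f$ has only finitely many powers, and $R=aS^1$ is finite. This contradiction shows that $\kappa$ is singular.

Put $\theta=\cf\kappa$, and fix cardinals $\kappa_\xi<\kappa$, for $\xi<\theta$, with supremum $\kappa$. By Lemma \ref{ideals} the cardinals $|aS^1|$ are less than $\kappa$ and unbounded in $\kappa$. It is therefore enough to prove that
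\[
s(\nu,\theta)\geq\kappa\qquad\text{whenever}\qquad\nu=|aS^1|>\theta.
\]

Suppose otherwise. Identify $R=aS^1$ with $\nu$ so that $a$ corresponds to $0$, and let $\mathcal Y$ be a small family as in the definition of $s(\nu,\theta)$. For $Y\in\mathcal Y$ put
\[
S_Y=\{y\in S:Yy\subseteq Y\}.
\]
This set is closed under multiplication. It is not all of $S$, because $a\in Y$ and $Y\neq aS^1$. So $S_Y$ is small.

For each $\xi<\theta$, the set
\[
W_\xi=\bigcup\{S_Y:Y\in\mathcal Y,\ |S_Y|\leq\kappa_\xi\}
\]
has cardinality at most $|\mathcal Y|\cdot\kappa_\xi<\kappa$. Choose $y_\xi\in S\setminus W_\xi$. Some $Y\in\mathcal Y$ is closed under all the $\theta$ functions $r\mapsto ry_\xi$, so $y_\xi\in S_Y$ for every $\xi$. As $S_Y$ is small, there is $\xi$ with $|S_Y|\leq\kappa_\xi$. Then $y_\xi\in S_Y\subseteq W_\xi$, contrary to the choice of $y_\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
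By Theorem \ref{semigroup} we may assume that $\kappa$ is singular. With $\theta=\cf\kappa$, it suffices to show that $s(\nu,\theta)<\kappa$ for all sufficiently large $\nu<\kappa$.

If $\nu>\theta$ is regular, then any $\theta$ functions on $\nu$ have a common closure point $\delta$ with $0<\delta<\nu$. Thus $s(\nu,\theta)\leq\nu$, which proves (1).

For any $\nu>\theta$, the closure of $\{0\}$ under $\theta$ functions has cardinality at most $\theta$. Thus $s(\nu,\theta)\leq\nu^\theta$, which proves (2).

For (3) we use the strong form of Jensen's covering lemma (see \cite[Chapter VII]{ShCA} and \cite{Mit}). It states that, if $0^{\#}$ does not exist and $\aleph_1\leq\lambda<\nu$, then the constructible subsets of $\nu$ of cardinality at most $\lambda$ form a stationary subset of $[\nu]^{\leq\lambda}$. Take $\lambda=\theta+\aleph_1$. The sets in $[\nu]^{\leq\lambda}$ which contain $0$ and are closed under $\theta$ given functions form a club, so one of them is constructible. There are at most $\nu^+$ constructible subsets of $\nu$. Hence $s(\nu,\theta)\leq\nu^+<\kappa$ whenever $\lambda<\nu<\kappa$.
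\end{proof}

\end{document}
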